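% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\topmatter
\title Hahn-Banach pairs
\endtitle

\abstract All spaces are real.

{\bf Definition.} Banach spaces $X$ and $Y$ form a {\it Hahn-Banach pair}
if each operator from a subspace of $X$ into $Y$ extends to $X$ with the
same norm.

The classical examples are the pairs in which $X$ is a Hilbert space or
$Y$ is $1$-injective. We prove that there are no others when $Y$ is a
finite-dimensional polyhedral space and the dimension of $X$ is infinite
or sufficiently large. Thus any single polyhedral range space other than
$l_\infty^n$ characterizes Hilbert spaces among such $X$. Among
infinite-dimensional spaces, so does a typical range space of any finite
dimension $n\ge2$. Without polyhedrality the dichotomy fails: we exhibit
a third family of Hahn-Banach pairs.
\endabstract
\endtopmatter
\document

The scalars are real throughout, and operators are linear and bounded.
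The Hahn-Banach theorem carries over from functionals to operators in two
classical situations: when the domain is a Hilbert space, and when the
range is $l_\infty^n$ or another $1$-injective space. Each case has a
converse.

\proclaim{Kakutani's Theorem} {\rm (\cite{Ka}; see also \cite{J},
\cite{A}.)} Let $3\le\dim X<\infty$. If each hyperplane of $X$ is the
range of a projection of norm $1$, then $X$ is Euclidean.
\endproclaim

\proclaim{Nachbin-Goodner-Kelley Theorem} {\rm (\cite{N1}, \cite{Go},
\cite{Ke}; the finite-di\-men\-sional case.)} Let $\dim Y=n$. If each
operator with values in $Y$ has a norm-preserving extension to each space
containing its domain, then $Y$ is isometric to $l_\infty^n$.
\endproclaim

The first theorem tests one domain against many range spaces, and the
second tests one range space against all domains. We ask what happens
when both spaces are fixed.

\definition{Definition 1} $(X,Y)$ is a {\it Hahn-Banach pair} if for
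every subspace $E\subset X$ and every operator $T:E\to Y$ there is an
operator $\tilde T:X\to Y$ with $\tilde T|_E=T$ and $\|\tilde T\|=\|T\|$.
\enddefinition

Early work on the extension of operators is described by A.~Sobczyk
\cite{So}, L.~Nachbin \cite{N2} and J.~Lindenstrauss \cite{L}.
M.~I.~Ostrovskii \cite{O} studied the individual operators that extend
with the same norm to every superspace. He determined their possible
ranks between finite-dimensional spaces by examining a point where the
norm is attained. His paper is the starting point of this one. If a loss
in the norm is allowed, there are many nontrivial pairs, by B.~Maurey's
theorem \cite{M}. Pairs admitting extension of nonlinear contractions
were studied by B.~Gr\"unbaum \cite{Gr} and S.~O.~Sch\"onbeck \cite{Sch}.
\medskip

The results closest to ours come from location theory. C.~Ben\'\i tez,
M.~Fern\'andez and M.~L.~Soriano \cite{BFS} proved a conjecture of
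R.~Durier \cite{Du}: a space of dimension at least $3$ is an inner
product space if every three points have a Fermat-Torricelli median in
their convex hull. T.~Pakhrou \cite{P} extended this to other centers of
three points. The condition on medians implies that $(X,Y)$ is a
Hahn-Banach pair for one particular $Y$, the plane whose unit ball is a
regular hexagon (see Corollary 2).
\medskip

Our main purpose is to show that in high dimensions {\it every}
polyhedral space other than $l_\infty^n$ characterizes Hilbert spaces in
this way (Theorem 1). Nothing is assumed about the smoothness or strict
convexity of $X$. We deduce the same conclusion for a typical
finite-dimensional $Y$ and infinite-dimensional $X$ (Corollary 1). We
then show that it does not hold for all $Y$ (Theorem 2).

\remark{Remark} If $(X,Y)$ is a Hahn-Banach pair, then so is $(X_0,Y_0)$
whenever $X_0$ is a subspace of $X$ and $Y_0$ is the range of a norm one
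projection in $Y$. Hence Theorem 1 also applies to many
infinite-dimensional range spaces, for instance to $l_1$ and $L_1$.
\endremark
\medskip

We write $B(X)$ for the unit ball of $X$. A finite-dimensional space is
{\it polyhedral} if its unit ball is a polytope. Euclidean norms are
denoted by $|\cdot|$, and $\sigma$ is the invariant probability measure
on the sphere $S^{d-1}$. The orthogonal group $O(d)$ carries its Haar
measure and the distance given by the operator norm.

A function $\psi:\Bbb R^d\to\Bbb R$ is {\it homogeneous} if
$\psi(\alpha x)=\alpha\psi(x)$ for all real $\alpha$; we then put
$\|\psi\|_\infty=\sup_{|x|=1}|\psi(x)|$. We call $\psi$ {\it nearly
Lipschitz} if for each $\eta>0$ its restriction to some Borel set
$G\subset S^{d-1}$ with $\sigma(G)>1-\eta$ is Lipschitz. A map into a
normed space is {\it $\delta$-small} if its supremum norm and its
Lipschitz constant are at most $\delta$.

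\proclaim{Theorem 1} Let $Y$ be an $n$-dimensional polyhedral space which
is not isometric to $l_\infty^n$. There is an integer $N=N(Y)$ with the
following property. If $X$ is a Banach space and $N\le\dim X\le\infty$,
then $(X,Y)$ is a Hahn-Banach pair if and only if $X$ is a Hilbert space.
\endproclaim

The plan is as follows. If $T^*$ attains its norm at linearly dependent
points, a norm-preserving extension of $T$ forces a linear relation
between points of a shadow boundary of $B(X^*)$. For nearly Euclidean
$X$ there are enough such relations to make the shadow boundaries flat,
so $X$ is exactly Euclidean. Dvoretzky's theorem and the connectedness of
Grassmannians then give the general case.

The first lemma supplies the dependent points. As in Voronoi's theory of
quadratic forms, we deform an ellipsoid until it acquires new contacts.

\proclaim{Lemma 1} Let $Z$ be an $n$-dimensional polyhedral space whose
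ball has more than $2n$ vertices. There exist an inner product on $Z$,
linearly independent vertices $z_1,\dots,z_k$ with $k\ge2$, and a
nonempty set $\Cal A$ of further vertices such that
\smallskip

{\rm (a)} $|z|=1$ if $z=\pm z_i$ or $z\in\Cal A$, and $|z|<1$ for all
other vertices;
\smallskip

{\rm (b)} each $z\in\Cal A$ has the form $z=\sum_{i=1}^ka_i(z)z_i$ with
$a_1(z)a_2(z)>0$.
\endproclaim

\demo{Proof} Let $k\ge0$ be the largest integer for which there are
linearly independent vertices $z_1,\dots,z_k$ and a positive definite
quadratic form $q_0$ such that $q_0(z_i)=1$ for all $i$ and $q_0<1$ on
the set $\Cal V$ of vertices different from all $\pm z_i$. The set
$\Cal V$ is nonempty. Let $\Cal Q$ be the affine space of all quadratic
forms equal to $1$ at $z_1,\dots,z_k$. For $z\in\Cal V$ the set
$\Cal H_z=\{q\in\Cal Q:\ q(z)=1\}$ is empty or is a hyperplane of
$\Cal Q$.
\medskip

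Fix $z\in\Cal V$. There is a positive definite $q_1\in\Cal Q$ with
$q_1(z)>1$. This is clear if $z$ is not in the span of the $z_i$. If
$z=\sum a_iz_i$, then $\sum|a_i|>1$, because $z$ is an extreme point. In
this case choose a linear functional $\ell$ with $\ell(z_i)=\pm1$ and
$\ell(z)=\sum|a_i|$, and take $q_1=(1-\theta)\ell^2+\theta q_0$ with a
small $\theta>0$.
\medskip

Move $q_1$ slightly in $\Cal Q$ so that it lies on none of the
hyperplanes $\Cal H_z$. Then move $q_0$ slightly so that the segment
$[q_0,q_1]$ misses all intersections of two distinct hyperplanes. Let $q$
be the first point of the segment, starting from $q_0$, that lies on one
of the hyperplanes. We use $q$ as the Euclidean structure and put
$\Cal A=\{z\in\Cal V:\ q(z)=1\}$. Then (a) holds, and the hyperplanes
$\Cal H_z$, $z\in\Cal A$, coincide.
\medskip

Complete $z_1,\dots,z_k$ to a basis, and let $(a_i)$ and $(a_i')$ be the
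coordinates of $z,z'\in\Cal A$. The affine functions
$r\mapsto r(z)-1$ and $r\mapsto r(z')-1$ on $\Cal Q$ have the same zero
set and are negative at $q_0$. Hence there is $\kappa>0$ such that
$$a_ia_j=\kappa a_i'a_j'\quad\text{unless } i=j\le k.$$
Suppose that $a_j\ne0$ for some $j>k$. Then every $z'\in\Cal A$ is
proportional to $z$, so $\Cal A=\{z,-z\}$, contrary to the maximality of
$k$. Thus $\Cal A$ lies in the span of $z_1,\dots,z_k$.

A fixed $z\in\Cal A$ has at least two nonzero coordinates. After
renumbering, and changing the sign of $z_2$ if necessary, we have
$a_1a_2>0$. The displayed identity gives the same inequality for all
elements of $\Cal A$. $\square$
\enddemo

Let $\|\cdot\|$ be a norm on $\Bbb R^{d+1}$ with unit ball $B$. A vector
$u$ with $|u|=1$ is called {\it regular} if the boundary of $B$ contains
no segment parallel to $u$. For regular $u$ and $x\in u^\perp$, the
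function $s\mapsto\|x+su\|$ has a unique point of minimum, which we
denote by $\psi_u(x)$. The function $\psi_u$ is continuous and
homogeneous. Its graph is the cone over the shadow boundary of $B$ in the
direction $u$.

The next lemma rests on the finiteness of the mean measure of shadow
boundaries, for which see P.~Steenaerts \cite{St}. We include the
argument.

\proclaim{Lemma 2} Let $d\ge2$. For almost every $u$, the vector $u$ is
regular and $\psi_u$ is nearly Lipschitz.
\endproclaim

\demo{Proof} By the theorem of G.~Ewald, D.~G.~Larman and C.~A.~Rogers
\cite{ELR}, the directions of the segments in the boundary of a convex
body form a null set. So almost every $u$ is regular.

Let $P_j\supset B$ be symmetric polytopes converging to $B$, all
contained in a Euclidean ball of radius $R$. If $u$ is parallel to no
facet of $P_j$, the corresponding function $\psi_u^j$ is piecewise
linear. Its graph over the projection of $P_j$ is the union of the
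pyramids $\operatorname{conv}(\{0\}\cup F)$. Here $F$ runs through those
$(d-1)$-dimensional faces for which the outer normals of the two adjacent
facets have inner products with $u$ of opposite signs. For a given $F$
this happens with probability $\theta_F/\pi$, where $\theta_F$ is the
angle between the normals.

Let $B_u$ be the projection of $B$ onto $u^\perp$. The integral of the
length of a gradient is at most the area of the graph. Therefore
$$\int_{S^d}\int_{B_u}|\nabla\psi_u^j|\,dx\,d\sigma(u)\le
R\sum_F\frac{\theta_F}{\pi}\operatorname{vol}_{d-1}(F)
=2R\,V_{d-1}(P_j).$$
The intrinsic volume $V_{d-1}$ is monotone under inclusion (see
\cite{Sc}), so the right-hand side is bounded in $j$. By Fatou's lemma,
$\liminf_j\int_{B_u}|\nabla\psi_u^j|<\infty$ for almost every $u$.

For regular $u$ we have $\psi_u^j\to\psi_u$ pointwise and boundedly on
$B_u$, by the uniqueness of the minimum. Hence for almost every $u$ the
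function $\psi_u$ has bounded variation in the interior of $B_u$.
Locally, a function of bounded variation agrees with a Lipschitz function
off a set of arbitrarily small measure \cite{EG, Section 6.6.2}. Fubini's
theorem in polar coordinates and homogeneity transfer this property to
the unit sphere of $u^\perp$. $\square$
\enddemo

The following lemma is the main step.

\proclaim{Lemma 3} Let $Z$ be as in Lemma {\rm 1} and let $d=n+2$. There
is $\varepsilon>0$ with the following property. Let $p$ be a norm on
$\Bbb R^d$ with $|x|\le p(x)\le(1+\varepsilon)|x|$, and let $\psi$ be a
continuous, homogeneous, nearly Lipschitz function on $\Bbb R^d$. Suppose
that for every operator $S:Z\to(\Bbb R^d,p)$ of norm $1$ the function
$\psi\circ S$ agrees with a linear functional on the set
$\{z\in B(Z):\ p(Sz)=1\}$. Then $\psi$ is linear.
\endproclaim

\demo{Proof} We regard $Z$, with the inner product of Lemma 1, as a
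subspace of $\Bbb R^d$, and fix a unit vector $e$ orthogonal to $Z$. Note
that $d\ge4$. Let $z_1^*,\dots,z_k^*\in Z$ satisfy
$\langle z_i^*,z_j\rangle=\delta_{ij}$. Put
$\Cal B=\{z_2,\dots,z_k\}\cup\Cal A$. No element of $\Cal B$ is
proportional to $z_1$.

Below, $C$ denotes constants depending only on $Z$. The letter $\delta$
denotes quantities depending only on $Z$ and $\varepsilon$ that tend to
$0$ with $\varepsilon$. Both may change from line to line, and
$\varepsilon$ is assumed to be small.
\medskip

{\it Step 1. A family of operators of norm $1$.}
The function $h=p^2-|\cdot|^2$ is $\delta$-small on the ball of radius
$2$. Indeed, let $\xi$ be a subgradient of the convex function $p^2$ at a
point $x$ of this ball. For $|v|=1$ and $s=\sqrt\varepsilon$ we have
$$\langle\xi,v\rangle\le\frac{p^2(x+sv)-p^2(x)}s\le
2\langle x,v\rangle+C\sqrt\varepsilon,$$
so that $|\xi-2x|\le C\sqrt\varepsilon$.

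For $t=(t_0,\dots,t_k)$ in a small fixed closed ball about $0$, define an
operator $A(t)$ on $\Bbb R^d$ by
$$|A(t)x|^2=|x|^2+t_0\langle z_1^*,x\rangle\langle z_2^*,x\rangle
+\sum_{i=1}^kt_i\langle z_i^*,x\rangle^2\eqno{(1)}$$
and by the requirement that it be upper triangular, with positive
diagonal, in a fixed orthonormal basis beginning with $z_1$. Then $A(t)$
is smooth in $t$, $A(0)=I$, and $A(t)z_1$ is a positive multiple of
$z_1$. For $U\in O(d)$ consider the system
$$\align
t_i&=-h(UA(t)z_i),\qquad i=1,\dots,k,\\
t_0&=\min_{z\in\Cal A}
\frac{\sum_{i=1}^ka_i(z)^2h(UA(t)z_i)-h(UA(t)z)}{a_1(z)a_2(z)}.
\endalign$$
The right-hand side is a $\delta$-small function of $(U,t)$. By the
contraction principle the system has a unique solution $t(U)$, and the
map $U\mapsto t(U)$ is $\delta$-small. Put $S_U=UA(t(U))$. By (1) and the
positivity of $a_1(z)a_2(z)$,
$$p(S_Uz_i)=1\quad(i=1,\dots,k),\qquad\max_{z\in\Cal A}p(S_Uz)=1.$$
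At the vertices with $|z|<1$ we have $p(S_Uz)<1$. So $S_U|_Z$ has norm
$1$. The set $\Cal A(U)=\{z\in\Cal A:\ p(S_Uz)=1\}$ is nonempty, and the
hypothesis gives
$$\psi(S_Uz)=\sum_{i=1}^ka_i(z)\psi(S_Uz_i),\qquad z\in\Cal A(U).
\eqno{(2)}$$
We do not control which elements of $\Cal A$ belong to $\Cal A(U)$, and
the rest of the proof has to allow for this.
\medskip

{\it Step 2. Iterating the relation.}
For $y\in\Cal B$ choose $R_y\in O(d)$ with $R_yz_1=y$ and $R_ye=e$. For
small $t$ choose $R_y(t)\in O(d)$, smooth in $t$, with $R_y(0)=R_y$ and
$R_y(t)z_1=A(t)y/|A(t)y|$. Put
$$\Gamma_y(U)=UR_y(t(U)),\qquad f(U)=\psi(Uz_1).$$
The map $U\mapsto\Gamma_y(U)-UR_y$ is $\delta$-small. In particular
$\Gamma_y$ is bi-Lipschitz, so preimages of null sets under $\Gamma_y$
are null. The vectors $S_Uy$ and $S_Uz_1$ are positive multiples of
$\Gamma_y(U)z_1$ and $Uz_1$ respectively. Since $a_1(z)\ne0$, we can
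rewrite (2) as
$$f(U)=\sum_{y\in\Cal B}c_{z,y}(U)f(\Gamma_y(U)),\qquad z\in\Cal A(U),
\eqno{(3)}$$
where each $c_{z,y}$ is defined on all of $O(d)$, is bounded by $C$, and
is $C$-Lipschitz.

Let $K$ be the stabilizer of $z_1$ in $O(d)$, so that $f(UP)=f(U)$ for
$P\in K$. For $\omega=(P,Q)\in K\times K$ and $y,y'\in\Cal B$ put
$$F_{y,y'}(U,\omega)=\Gamma_{y'}\bigl(\Gamma_y(UP)Q\bigr)z_1\in S^{d-1}.$$
As a function of $(U,\omega)$, this differs from $UPR_yQy'$ by a
$\delta$-small map.

The smooth map $\omega\mapsto x=PR_yQy'$ is a submersion wherever
$z_1,Py,x$ are linearly independent. Indeed, varying $P$ moves $x$ in all
directions of $\{z_1,x\}^\perp$, and varying $Q$ moves it in all
directions of $\{Py,x\}^\perp$. These two spaces span $x^\perp$.

Take $P=I$ and let $Q$ run through the elements of $K$ that fix $e$. Then
$R_yQy'$ runs through a sphere of dimension $d-3\ge1$, which meets the
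span of $z_1$ and $y$ in at most two points. Hence there is
$\omega_0=(I,Q_0)$ with $Q_0e=e$ at which the map is a submersion for all
$y,y'\in\Cal B$ simultaneously.

Let $\mu$ be the Haar measure of $K\times K$. There are a neighbourhood
$\Omega$ of $\omega_0$ and a nonempty open set $D\subset S^{d-1}$,
depending only on $Z$, such that for every $U$:
\smallskip

(i) $|Pe-e|\le1/20$ and $|Qe-e|\le1/20$ for $(P,Q)\in\Omega$;
\smallskip

(ii) $\mu\{\omega\in\Omega:\ F_{y,y'}(U,\omega)\in M\}\le C\sigma(M)$ for
all Borel sets $M\subset S^{d-1}$ and all $y,y'\in\Cal B$;
\smallskip

(iii) the image under $F_{z_2,z_2}(U,\cdot)$ of any subset of full
measure in $\Omega$ contains almost every point of $UD$.
\smallskip

To see this, use local coordinates in which the unperturbed submersion is
the projection $(x,w)\mapsto x$ on a product of two balls. For each fixed
$w$, the map $U^{-1}F_{y,y'}(U,\cdot)$ is the identity in $x$ plus a
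$\delta$-small map. It is therefore bi-Lipschitz with constant $2$, and
by the contraction principle its image contains the concentric ball of
half the radius. Now (ii) and (iii) follow from Fubini's theorem. Since
(i) and (ii) survive when $\Omega$ is shrunk, we may take for $\Omega$ a
small product neighbourhood associated with the pair $(z_2,z_2)$.
\medskip

{\it Step 3. The function $\psi$ is Lipschitz.}
By (ii) we can choose a Borel set $G\subset S^{d-1}$ on which $\psi$ has
a finite Lipschitz constant $L_0$ and such that, for every $U$, the set
$$\Omega(U)=\{\omega\in\Omega:\ F_{y,y'}(U,\omega)\in G
\text{ for all }y,y'\in\Cal B\}$$
has measure at least $\frac34\mu(\Omega)$.

Let $U_m\to U$. The sets $\Omega(U)\cap\Omega(U_m)$ have measure at least
$\frac12\mu(\Omega)$, so some $\omega=(P,Q)$ belongs to infinitely many
of them. Pass to that subsequence. Since $\Cal A$ is finite, after
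passing to a further subsequence there are elements $z$ and $z^y$
($y\in\Cal B$), independent of $m$, such that
$$z\in\Cal A(VP),\qquad z^y\in\Cal A(\Gamma_y(VP)Q)$$
for $V=U_m$. By continuity the same is true for $V=U$. Applying (3)
twice we obtain
$$f(V)=\sum_{y,y'\in\Cal B}c_{z,y}(VP)\,
c_{z^y,y'}(\Gamma_y(VP)Q)\,\psi(F_{y,y'}(V,\omega))$$
both for $V=U_m$ and for $V=U$. All arguments of $\psi$ on the right
belong to $G$. Hence along the subsequence
$$|f(U_m)-f(U)|\le C(L_0+\|\psi\|_\infty)\|U_m-U\|.$$
The original sequence was arbitrary. So the pointwise Lipschitz constant
of $f$ is at most $C(L_0+\|\psi\|_\infty)$ at every point. It follows
that $\psi$ is Lipschitz on the sphere, and hence on $\Bbb R^d$. We
denote its Lipschitz constant on $\Bbb R^d$ by $L$.
\medskip

{\it Step 4. A relation between gradients.}
For almost every $U$ the following statements hold. The map $t(\cdot)$ is
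differentiable at $U$. The function $\psi$ is differentiable at $S_Uz_1$
and at all $S_Uy$, $y\in\Cal B$. Finally, each of the Lipschitz functions
$$V\mapsto\psi(S_Vz)-\sum_ia_i(z)\psi(S_Vz_i),\qquad z\in\Cal A,$$
that vanishes at $U$ has zero derivative at $U$. (A Lipschitz function
has zero derivative almost everywhere on its zero set.)

Fix such a $U$ and an element $z$ for which (2) holds. Put
$$w=\frac{z_1^*}{a_1(z)}-\frac{z_2^*}{a_2(z)},\qquad
Jx=\langle x,w\rangle e-\langle x,e\rangle w.$$
The operator $J$ is skew-symmetric, and
$$a_1(z)Jz_1=e,\qquad a_2(z)Jz_2=-e,\qquad Jz=0,\qquad
Jz_i=0\quad(i\ge3).$$
The derivative of $S_{U\exp(sJ)}$ at $s=0$ differs from $UJ$ by at most
$\delta$. Differentiating the function corresponding to $z$ along this
curve gives
$$|\langle\nabla\psi(S_Uz_1)-\nabla\psi(S_Uz_2),Ue\rangle|\le\delta L
\quad\text{for almost every }U.\eqno{(4)}$$
This inequality no longer involves $z$.
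\medskip

{\it Step 5. The estimate $L\le C\|\psi\|_\infty$.}
The gradient of $\psi$ is constant along rays. For almost every
$(U,\omega)\in O(d)\times\Omega$ we may apply (4) both at $UP$ and at
$V=\Gamma_{z_2}(UP)Q$. By (i), $|UPe-Ue|\le\frac1{20}$ and
$|Ve-Ue|\le\frac1{10}+\delta$. Adding the two inequalities and using
$|\nabla\psi|\le L$, we get
$$|\langle\nabla\psi(Uz_1)-\nabla\psi(F_{z_2,z_2}(U,\omega)),Ue\rangle|
\le\Bigl(\frac3{10}+\delta\Bigr)L\le\frac L2.$$
By (iii), for almost every $U$ and almost every $x$ in the open cone
generated by $D$,
$$|\langle\nabla\psi(Uz_1)-\nabla\psi(Ux),Ue\rangle|\le\frac L2.$$
Average over $x$ with a fixed smooth probability density, compactly
supported in this cone, and integrate by parts. We obtain
$$|\langle\nabla\psi(Uz_1),Ue\rangle|\le\frac L2+C\|\psi\|_\infty
\quad\text{for almost every }U.$$
This bounds the tangential part of $\nabla\psi$ almost everywhere on the
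sphere. The radial part at $x$ is $\psi(x)$. Therefore
$L\le L/2+C\|\psi\|_\infty$, and $L\le C\|\psi\|_\infty$.
\medskip

{\it Step 6. Passing to the limit.}
Suppose that the lemma is false. Then there are norms $p_m$ converging to
$|\cdot|$ and nonlinear functions $\psi_m$ satisfying the hypotheses with
respect to $p_m$. The hypotheses are not affected by subtracting a linear
function or multiplying by a scalar. So we may assume that $\psi_m$ is
orthogonal in $L_2(\sigma)$ to the linear functions and that
$\|\psi_m\|_\infty=1$. By Step 5, a subsequence converges uniformly on
the sphere to a homogeneous Lipschitz function $\psi$, which is not
linear.

Since $\Cal A$ is finite, (2) shows that for every $U$ there is
$z\in\Cal A$ with $\psi(Uz)=\sum_ia_i(z)\psi(Uz_i)$. The argument of
Step 4, now with $S_U=U$ and $\delta=0$, gives
$$\langle\nabla\psi(Uz_1)-\nabla\psi(Uz_2),Ue\rangle=0\eqno{(5)}$$
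for almost every $U$.

Let $\rho$ be a smooth function on $O(d)$ and put
$\varphi(x)=\int\psi(Vx)\rho(V)\,dV$. Then $\varphi$ is homogeneous, is
smooth away from the origin, and satisfies (5) for all $U$. Thus, for
each unit vector $v$, the derivative $\partial_v\varphi$ has the same
value at any two unit vectors $x,x'\in v^\perp$ with
$\langle x,x'\rangle=\langle z_1,z_2\rangle$. Since $\dim v^\perp\ge3$
and $|\langle z_1,z_2\rangle|<1$, any two points of the unit sphere of
$v^\perp$ are joined by a finite chain of such pairs. So
$\partial_v\varphi$ is constant on this sphere.

It follows that $\langle D^2\varphi(x)v,v'\rangle=0$ whenever $x,v,v'$
are orthonormal. Also $D^2\varphi(x)x=0$ by homogeneity. Hence for
$|x|=1$ the Hessian is a multiple, say by $\kappa(x)$, of the orthogonal
projection onto $x^\perp$. On the sphere this means that
$d(\nabla\varphi)=\kappa\,dx$. Exterior differentiation gives
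$d\kappa\wedge dx=0$, so $\kappa$ is constant. But $\varphi$ is odd,
hence so is $\kappa$, and $\kappa=0$. Thus $\varphi$ is linear. Letting
$\rho$ run through an approximate identity, we conclude that $\psi$ is
linear. This is a contradiction. $\square$
\enddemo

\demo{Proof of Theorem 1} If $X$ is a Hilbert space, we extend operators
by means of orthogonal projections.

For the converse let $Z=Y^*$. Its ball has more than $2n$ vertices,
because $Y$ is not isometric to $l_\infty^n$. Take $d$ and $\varepsilon$
from Lemma 3. We first prove the following assertion.
\smallskip

$(*)$ {\it If $(X_0,Y)$ is a Hahn-Banach pair, $\dim X_0=d+1$, and the
Banach-Mazur distance from $X_0$ to $l_2^{d+1}$ is less than
$1+\varepsilon$, then $X_0$ is Euclidean.}
\smallskip

Identify $X_0^*$ with $\Bbb R^{d+1}$ so that
$|x|\le\|x\|\le(1+\varepsilon)|x|$. Let $u$ be as in Lemma 2 and let
$E=\ker u\subset X_0$. Then $E^*=X_0^*/\Bbb Ru$ is identified with
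$u^\perp$, with the norm $p(x)=\min_s\|x+su\|$. This norm satisfies
$|x|\le p(x)\le(1+\varepsilon)|x|$.

Let $S:Z\to E^*$ have norm $1$. It is the adjoint of an operator
$E\to Y$. The adjoint of a norm-preserving extension of that operator has
the form $z\mapsto Sz+\ell(z)u$, where $\ell$ is a linear functional. If
$z\in B(Z)$ and $p(Sz)=1$, then
$$\|Sz+\ell(z)u\|\le1=\min_s\|Sz+su\|,$$
and hence $\ell(z)=\psi_u(Sz)$.

By Lemma 3, $\psi_u$ is linear. So $x\mapsto x+\psi_u(x)u$ is a linear
isometric right inverse of the restriction map $X_0^*\to E^*$. Its
adjoint is a projection of norm $1$ from $X_0$ onto $E$. Such projections
exist for almost all hyperplanes, and by compactness for all of them.
Kakutani's theorem now gives $(*)$.
\medskip

By Dvoretzky's theorem \cite{Dv} there is $N$ such that every space of
dimension at least $N$ has a $(d+1)$-dimensional subspace at distance
less than $1+\varepsilon$ from $l_2^{d+1}$. Let $(X,Y)$ be a Hahn-Banach
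pair with $\dim X\ge N$, and let $X_0\subset X$ be such a subspace. By
$(*)$ it is Euclidean.

Let $X_1$ be any other $(d+1)$-dimensional subspace of $X$. The
Grassmannian of $(d+1)$-dimensional subspaces of $X_0+X_1$ is connected,
and the distance to $l_2^{d+1}$ is a continuous function on it. This
function equals $1$ at $X_0$, and by $(*)$ it takes no value in
$(1,1+\varepsilon)$. So $X_1$ is Euclidean. Therefore the parallelogram
law holds in $X$. $\square$
\enddemo

\remark{Remark} The proof uses only extensions by one dimension, inside
subspaces of $X$ of dimension $n+3$.
\endremark

\proclaim{Corollary 1} Let $n\ge2$. For every $Y$ outside a set of the
first category in the Banach-Mazur compactum of $n$-dimensional spaces,
the only infinite-dimensional Banach spaces $X$ for which $(X,Y)$ is a
Hahn-Banach pair are the Hilbert spaces.
\endproclaim

\demo{Proof} Let $\Cal F_m$ consist of those $Y$ for which, for every
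$N\ge2$, there is a Hahn-Banach pair $(X_N,Y)$ such that $\dim X_N=N$ and
$X_N$ contains a plane at distance at least $1+1/m$ from $l_2^2$. Every
exceptional $Y$ belongs to some $\Cal F_m$.

In fixed dimensions a limit of Hahn-Banach pairs is a Hahn-Banach pair,
since we can take a limit of the extensions. By compactness, $\Cal F_m$
is closed. By Theorem 1 it contains no polyhedral space other than
$l_\infty^n$. So it is nowhere dense. $\square$
\enddemo

The case of a hyperplane in $l_\infty^m$ is a statement about medians
with one fixed system of weights.

\proclaim{Corollary 2} Let $c_1,\dots,c_m$ be positive numbers, each
smaller than the sum of the others. Let $X$ be a Banach space whose
dimension is infinite, or sufficiently large in terms of these numbers.
Suppose that for all $x_1,\dots,x_m\in X$ the function
$x\mapsto\sum c_i\|x_i-x\|$ attains its minimum over $X$ at a point of
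the affine hull of $x_1,\dots,x_m$. Then $X$ is a Hilbert space.
\endproclaim

\demo{Proof} The space $Y=\{y\in l_\infty^m:\ \sum c_iy_i=0\}$ has
dimension $m-1$ and its ball has $2m$ facets, so it is not isometric to
$l_\infty^{m-1}$.

For $E\subset X$, the space of operators $E\to Y$ is the dual of the
quotient of $l_1^m(E)$ by $\{(c_1x,\dots,c_mx):\ x\in E\}$. The quotient
norm of $(c_1x_1,\dots,c_mx_m)$ is $\inf_{x\in E}\sum c_i\|x_i-x\|$. By
the hypothesis this number does not change when $E$ is replaced by $X$.
The scalar Hahn-Banach theorem now shows that $(X,Y)$ is a Hahn-Banach
pair, and Theorem 1 applies. $\square$
\enddemo

In view of Corollary 1, one might expect Theorem 1 to hold for every
finite-dimensional $Y$. It fails already for $Y=l_2^2$. The proof below
is the connectedness argument familiar from minimax theorems. For
$p=\infty$ its key step is Y.~Yuan's lemma on two quadratic forms
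\cite{Y}.

\proclaim{Theorem 2} Suppose that the norm of a Banach space $X$ has the
form $\|x\|=\max_{0\le\theta\le1}|x|_\theta$, where each
$|\cdot|_\theta$ is a Hilbertian seminorm and
$\theta\mapsto|x|_\theta^2$ is continuous and concave for each $x$. Let
$Y$ be an $l_\infty$-sum of Hilbert spaces. Then $(X,Y)$ is a Hahn-Banach
pair.

In particular this holds for $X=H_1\oplus_pH_2$, where $H_1,H_2$ are
Hilbert spaces and $2<p\le\infty$.
\endproclaim

\demo{Proof} Extending coordinatewise, we may assume that $Y$ is a
Hilbert space. Let $T:E\to Y$ have norm $1$. For each $x\in E$ the set
$I(x)=\{\theta:\ \|Tx\|\le|x|_\theta\}$ is a nonempty closed interval. We
claim that any two of these intervals meet.

Otherwise there are $x,x'\in E$ and $\theta$ such that $I(x)$ lies
strictly to the left of $\theta$ and $I(x')$ strictly to the right. The
quadratic form $b(y)=\|Ty\|^2-|y|_\theta^2$ is positive at $x$ and at
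$x'$. Replacing $x'$ by $-x'$ if necessary, we may assume that the
associated bilinear form is nonnegative at $(x,x')$. Then $b>0$ on the
segment $[x,x']$. So for each $y$ in the segment, $I(y)$ meets exactly
one of $[0,\theta]$ and $[\theta,1]$.

The function $(y,\tau)\mapsto|y|_\tau$ is jointly continuous, since
$|\cdot|_\tau\le\|\cdot\|$. Hence both alternatives define closed subsets
of the segment. They are disjoint and nonempty, which contradicts the
connectedness of the segment. This proves the claim.

Consequently all the intervals have a common point $\theta$, and
$\|Tx\|\le|x|_\theta$ on $E$. Let $H$ be the Hilbert space obtained from
$(X,|\cdot|_\theta)$ by taking the quotient by the null space and
completing. Then $T$ induces an operator of norm at most $1$ on the
closure of the image of $E$ in $H$. Composing it with the orthogonal
projection and the natural map $X\to H$ gives the required extension.

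For $X=H_1\oplus_pH_2$ take
$$|(x_1,x_2)|_\theta^2=\theta^{1-2/p}|x_1|^2+(1-\theta)^{1-2/p}|x_2|^2$$
and apply H\"older's inequality. $\square$
\enddemo

\remark{Remark} Let $X=l_2\oplus_\infty l_2$. By Theorem 2, every
operator from a subspace of $X$ into $X$ extends to $X$ with the same
norm, although $X$ is neither a Hilbert space nor injective. The weaker
property in which only operators from a subspace into itself are extended
is studied in \cite{GGPR}.
\endremark

\remark{Remark} These results fall short of a description of all
Hahn-Banach pairs. The number $N(Y)$ is obtained by compactness, and we
do not know whether it can be taken independent of $Y$. Nor do we have a
description of the exceptional set in Corollary 1.
\endremark

\Refs\widestnumber\key{GGPR}

\ref\key A\by D.~Amir\book Characterizations of Inner Product Spaces
\publ Birkh\"auser\yr1986\endref

\ref\key BFS\by C.~Ben\'\i tez, M.~Fern\'andez and M.~L.~Soriano
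\paper Location of the Fermat-Torricelli medians of three points
\jour Trans. Amer. Math. Soc.\vol354\yr2002\pages5027--5038\endref

\ref\key Du\by R.~Durier\paper Optimal locations and inner products
\jour J. Math. Anal. Appl.\vol207\yr1997\pages220--239\endref

\ref\key Dv\by A.~Dvoretzky\paper Some results on convex bodies and
Banach spaces\inbook Proc. Internat. Sympos. Linear Spaces (Jerusalem,
1960)\yr1961\pages123--160\endref

\ref\key EG\by L.~C.~Evans and R.~F.~Gariepy\book Measure Theory and Fine
Properties of Functions\publ CRC Press\yr1992\endref

\ref\key ELR\by G.~Ewald, D.~G.~Larman and C.~A.~Rogers\paper The
directions of the line segments and of the $r$-dimensional balls on the
boundary of a convex body in Euclidean space\jour Mathematika\vol17
\yr1970\pages1--20\endref

\ref\key GGPR\by J.~B.~Garc\'\i a-Guti\'errez, F.~J.~Garc\'\i a Pacheco,
P.~Piniella and F.~Rambla-Barreno\paper Non-Hilbert Banach spaces with
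the self-extension property\paperinfo arXiv:1911.07826\endref

\ref\key Go\by D.~B.~Goodner\paper Projections in normed linear spaces
\jour Trans. Amer. Math. Soc.\vol69\yr1950\pages89--108\endref

\ref\key Gr\by B.~Gr\"unbaum\paper On a theorem of Kirszbraun\jour Bull.
Res. Council Israel\vol7F\yr1958\pages129--132\endref

\ref\key J\by R.~C.~James\paper Inner products in normed linear spaces
\jour Bull. Amer. Math. Soc.\vol53\yr1947\pages559--564\endref

\ref\key Ka\by S.~Kakutani\paper Some characterizations of Euclidean
space\jour Japan. J. Math.\vol16\yr1939\pages93--97\endref

\ref\key Ke\by J.~L.~Kelley\paper Banach spaces with the extension
property\jour Trans. Amer. Math. Soc.\vol72\yr1952\pages323--326\endref

\ref\key L\by J.~Lindenstrauss\paper Extension of compact operators
\jour Mem. Amer. Math. Soc.\vol48\yr1964\endref

\ref\key M\by B.~Maurey\paper Un th\'eor\`eme de prolongement\jour C. R.
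Acad. Sci. Paris S\'er. A\vol279\yr1974\pages329--332\endref

\ref\key N1\by L.~Nachbin\paper A theorem of the Hahn-Banach type for
linear transformations\jour Trans. Amer. Math. Soc.\vol68\yr1950
\pages28--46\endref

\ref\key N2\bysame\paper Some problems in extending and lifting
continuous linear transformations\inbook Proc. Internat. Sympos. Linear
Spaces (Jerusalem, 1960)\yr1961\pages340--350\endref

\ref\key O\by M.~I.~Ostrovskii\paper Hahn-Banach operators
\paperinfo arXiv:math/0203055\endref

\ref\key P\by T.~Pakhrou\paper Location problem and inner product spaces
\jour J. Funct. Anal.\vol285\yr2023\endref

\ref\key Sc\by R.~Schneider\book Convex Bodies: The Brunn-Minkowski
Theory\publ Cambridge University Press\yr1993\endref

\ref\key Sch\by S.~O.~Sch\"onbeck\paper On the extension of Lipschitz
maps\jour Ark. Mat.\vol7\yr1967\pages201--209\endref

\ref\key So\by A.~Sobczyk\paper On the extension of linear
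transformations\jour Trans. Amer. Math. Soc.\vol55\yr1944\pages153--169
\endref

\ref\key St\by P.~Steenaerts\paper Mittlere Schattengrenzenl\"ange
konvexer K\"orper\jour Results Math.\vol8\yr1985\pages54--77\endref

\ref\key Y\by Y.~Yuan\paper On a subproblem of trust region algorithms
for constrained optimization\jour Math. Programming\vol47\yr1990
\pages53--63\endref

\endRefs
\enddocument
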